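\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PO}{P\Omega}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\GamL}{\Gamma L}
\DeclareMathOperator{\GamO}{\Gamma O}
\DeclareMathOperator{\AGamL}{A\Gamma L}
\DeclareMathOperator{\Inndiag}{Inndiag}
\renewcommand{\arraystretch}{1.2}

\title{A short proof of Skresanov's theorem\\ on 2-closures of rank 3 groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
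\maketitle

\begin{abstract}
Skresanov described the 2-closures of the rank 3 permutation groups of large degree. We derive his theorem, for all degrees greater than $3^{12}$, from the list of primitive rank 3 groups, using only elementary arithmetic and textbook facts about groups of Lie type. The proof uses no earlier theorem on 2-closures or on automorphism groups of graphs.
\end{abstract}

\section{Introduction}

Let $G\le\Sym(\Omega)$ with $|\Omega|=n$. The \emph{2-orbits} of $G$ are its orbits on $\Omega^2$, and the \emph{2-closure} $G^{(2)}$ is the largest group with the same 2-orbits. The group $G$ has \emph{rank 3} if it has three 2-orbits. It is then transitive, and a point stabiliser has orbits of lengths $1,k,l$. We call $k$ and $l$ the \emph{subdegrees}.

Let $F$ be the field of order $q$ and characteristic $p$. Each graph in the following table has an $F$-space $V$ as its vertex set. Two vertices are adjacent when their difference lies in the set $X$ of nonzero vectors described. The group $N\le\GamL(V)$ preserves $X$.

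\begin{center}\small
\begin{tabular}{lllll}
\hline
 & graph & $V$ & $X$ & $N$\\ \hline
(b) & $H_q(2,m)$, $m\ge3$ & $F^2\otimes F^m$ & simple tensors & $(\GL_2(q)\circ\GL_m(q))\rtimes\Aut F$\\
(c) & $\mathrm{VO}^\epsilon_{2m}(q)$, $m\ge2$ & $F^{2m}$ & singular vectors & $\GamO^\epsilon_{2m}(q)$\\
(d) & $A(5,q)$ & $\Lambda^2F^5$ & simple bivectors & $(\GamL_5(q)/\{\pm1\}).(F^\times/(F^\times)^2)$\\
(e) & $\mathrm{VD}_{5,5}(q)$ & $F^{16}$ & pure spinors & $(F^\times\circ\Inndiag D_5(q))\rtimes\Aut F$\\
(f) & $\mathrm{VSz}(q)$, $q=2^{2j+1}\ge8$ & $F^4$ & Suzuki--Tits cone & $(F^\times\times\Sz(q))\rtimes\Aut F$\\ \hline
\end{tabular}
\end{center}

\begin{theorem}[Skresanov]\label{main}
Let $G\le\Sym(\Omega)$ have rank $3$ and degree $n>3^{12}$. Exactly one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $G$ is imprimitive, preserving a decomposition $\Omega=\Delta\times Y$. Then $G^{(2)}=\Sym(\Delta)\wr\Sym(Y)$.
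\item $G$ is primitive and preserves a product decomposition $\Omega=\Delta^2$. Then $G^{(2)}=\Sym(\Delta)\uparrow\Sym(2)$, the wreath product in product action.
\item $G$ is primitive and almost simple with socle $L$. Then $G^{(2)}=N_{\Sym(\Omega)}(L)$, and this group is almost simple with socle $L$.
\item $G$ is primitive affine and preserves no product decomposition. Then $G^{(2)}$ is affine, and exactly one of the six cases \textup{(a)--(f)} holds.

In case \textup{(a)}, $G\le\AGamL_1(n)$. Then $G^{(2)}\le\AGamL_1(n)$.

In cases \textup{(b)--(f)}, $G$ preserves the graph in that row of the table. Then $G^{(2)}=V\rtimes N$, and in particular $G\le\AGamL(V)$.
\end{enumerate}
\end{theorem}

\paragraph{The groups in (d) and (e).}
In (d), $N$ is generated by the scalars and the image of $\GamL_5(q)$. This extension is printed as a direct product in \cite{S1}. It is direct unless $q\equiv1\pmod4$. In that case the printed formula must be read as an extension, because the direct product has noncyclic centre and so has no faithful irreducible module.

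In (e), $F^\times\circ\Inndiag D_5(q)$ means the following central extension of $\Inndiag D_5(q)$ by $F^\times$. Take the standard weight basis $(v_\mu)$ of the half-spin module, with highest weight $\omega$. The group is generated by $\Spin_{10}^+(q)$, the scalars, and the maps $v_\mu\mapsto\chi(\mu-\omega)v_\mu$, where $\chi$ is a homomorphism from the root lattice to $F^\times$. These maps induce the diagonal automorphisms $x_\alpha(t)\mapsto x_\alpha(\chi(\alpha)t)$. The group $\Aut F$ acts on coordinates.

\paragraph{Previous work.}
Theorem~\ref{main} was proved in \cite{S1}, originally for sufficiently large $n$. It is stated with the bound $3^{12}$ in \cite{S2}. Guo, Vasil'ev and Wang \cite{GVW} used it in settling the affine groups of small degree, which we do not consider. To our knowledge the proof in \cite{S1} is the only one. Besides the classification of rank 3 groups, it invokes:
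\begin{itemize}\setlength{\itemsep}{0pt}
\item the theorems of Praeger--Saxl \cite{PS} and Liebeck--Praeger--Saxl \cite{LPS} on socles of closures, which rest on the maximal factorisations of almost simple groups;
\item the classifications of 2-transitive groups and of almost simple groups preserving a product decomposition;
\item the classifications of one-dimensional affine rank 3 groups and graphs \cite{FK,Mu};
\item the automorphism groups of the bilinear and alternating forms graphs \cite{BCN}, and the Alexandrov--Lester theorem \cite{Sch} for (c).
\end{itemize}
It also needs a computation inside $E_6(q)$ for (e), and a separate argument for (f).

\paragraph{What is new.}
Our proof invokes none of these. It uses the fact that $G^{(2)}$ is a \emph{maximal} rank 3 group, so that the classification, applied to $G^{(2)}$, already identifies it. For almost simple groups we show that the subdegrees determine the order of the socle (Lemma~\ref{arith}); this arithmetic replaces the closure theorems. For affine groups one normaliser lemma covers (c)--(f), and an orbit count covers (a). No graph has to be analysed except the square grid. The classification itself cannot be dropped, since (iv) includes the list of large affine rank 3 graphs.

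We keep three ideas from \cite{S1}: applying Liebeck's theorem to the closure (done there for (a), (e) and (f)), comparing $p$-parts of affine subdegrees, and excluding a graph automorphism by its action on parabolic subgroups.

\section{Quoted results}\label{quoted}

Throughout, $n>3^{12}$. We write $k_p$ for the $p$-part of $k$, and $[j]=1+q+\dots+q^{j-1}$. Signs are identified with $\pm1$.

A primitive rank 3 group preserves a product decomposition $\Delta^2$, or is almost simple, or is affine \cite[Theorem 11.1.1]{BVM}. It cannot preserve a decomposition $\Delta^m$ with $m\ge3$, since Hamming distance would give at least four 2-orbits. The finitely many almost simple and affine examples outside the following families have degree at most $3^{12}$.

\subsection*{Almost simple groups}
By \cite{Ba,KL,LS}, the socle $L$ of an almost simple primitive rank 3 group acts as in one of five rows. See \cite{BVM} for a collected account and for the parameters.

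\begin{center}\small
\begin{tabular}{cllll}
\hline
 & action & $n$ & $k$ & $l$\\ \hline
1 & points of a polar space & $[r](q^{r-1+e}+1)$ & $q[r-1](q^{r-2+e}+1)$ & $q^{2r-2+e}$\\
2 & $\PSL_m(q)$ on 2-spaces, $m\ge5$ & $[m][m-1]/[2]$ & $q[2][m-2]$ & $q^4[m-2][m-3]/[2]$\\
3 & $\PO_{10}^+(q)$, half-spin geometry & $(q^3+1)[8]$ & $q(q^2+1)[5]$ & $q^6[5]$\\
4 & $E_6(q)$, $D_5$-parabolic & $(q^8+q^4+1)[9]$ & $q(q^3+1)[8]$ & $q^8(q^4+1)[5]$\\
5 & see below & & $(ax-\delta)(x+\delta)$ & $cx(ax-\delta)$\\ \hline
\end{tabular}
\end{center}

In row 1, $r\ge2$ and $(r,e)\ne(2,0)$. For $e=0,\frac12,1,\frac32,2$ respectively, $L$ is
\[
\PO^+_{2r}(q),\quad \PSU_{2r}(\sqrt q),\quad \PSp_{2r}(q)\text{ or }\Omega_{2r+1}(q),\quad \PSU_{2r+1}(\sqrt q),\quad \PO^-_{2r+2}(q).
\]
This row also includes $\PSU_5(\sqrt[3]q)$ on totally isotropic lines, with $(r,e)=(2,\frac23)$. The Klein correspondence and triality put the remaining low-dimensional actions of \cite{KL} in this row. Row 2 includes $\Alt(m)$ on pairs, as the case $q=1$. Row 5 consists of the following actions on an orbit of nonsingular points or, in the last line, on the nonsingular hyperplanes of type $\delta$.

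\begin{center}\small
\begin{tabular}{lllll}
\hline
$L$ & $x$ & $a$ & $c$ & $n$\\ \hline
$\PSU_m(2)$, $\delta=(-1)^{m-1}$ & $2^{m-2}$ & $2$ & $1/3$ & $2x(4x+\delta)/3$\\
$\Omega^\delta_{2m}(2)$ & $2^{m-1}$ & $1$ & $1$ & $x(2x-\delta)$\\
$\PO^\delta_{2m}(3)$ & $3^{m-1}$ & $1$ & $1/2$ & $x(3x-\delta)/2$\\
$\Omega_{2m+1}(q)$, $q=3,4,8$ & $q^{m-1}$ & $q$ & $q/2-1$ & $qx(qx+\delta)/2$\\ \hline
\end{tabular}
\end{center}

In all cases $L$ itself has rank 3, except for $\Omega_{2m+1}(8)$ in row 5, where the rank 3 group is $L.3$.

\subsection*{Affine groups}
By Liebeck's theorem \cite{Li}, a primitive affine rank 3 group $V\rtimes G_0$ preserving no product decomposition satisfies one of the following.
\begin{enumerate}[(L1)]
\item $G_0\le\GamL_1(n)$.
\item $V=F^2\otimes F^m$ with $m\ge2$, and $G_0$ either stabilises this decomposition or has $\SL_2(q)\otimes1$ or $1\otimes\SL_m(q)$ as a normal subgroup.
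\item $G_0$ has a normal subgroup $\SU_m(q)<\Omega^\epsilon_{2m}(q)$ with $m\ge3$, or $\Spin_7(q)<\Omega^+_8(q)$. The orbits of $G_0$ on nonzero vectors are the singular and the nonsingular vectors.
\item $V$ is as in (c), (d), (e) or (f), and $G_0$ has the normal subgroup $S=\Omega^\epsilon_{2m}(q)$, $\SL_5(q)$, $\Spin^+_{10}(q)$ or $\Sz(q)$, respectively.
\end{enumerate}
In Liebeck's numbering, (L1) is (A1), and (A2) preserves a product decomposition. Case (L2) covers (A3)--(A5) and the case $\SU_2(q)\cong\SL_2(q)$ of (A6). Case (L3) is the rest of (A6), together with (A9). Case (L4) is (A7), (A8), (A10) and (A11).

The graphs (b)--(f) have the following values of $k=|X|$ and $l=n-1-k$ \cite[Table 12]{Li}. In each row $p\nmid k$ and $p\mid l$. We define $\theta$ by $n=(l_p)^\theta$.

\begin{center}\small
\begin{tabular}{lllll}
\hline
 & $n$ & $k$ & $l$ & $\theta$\\ \hline
(b) & $q^{2m}$ & $(q^m-1)(q+1)$ & $q(q^m-1)(q^{m-1}-1)$ & $2m\ge6$\\
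(c) & $q^{2m}$ & $(q^m-\epsilon)(q^{m-1}+\epsilon)$ & $q^{m-1}(q^m-\epsilon)(q-1)$ & $2m/(m-1)\le4$\\
(d) & $q^{10}$ & $(q^5-1)(q^2+1)$ & $q^2(q^5-1)(q^3-1)$ & $5$\\
(e) & $q^{16}$ & $(q^8-1)(q^3+1)$ & $q^3(q^8-1)(q^5-1)$ & $16/3$\\
(f) & $q^4$ & $(q^2+1)(q-1)$ & $q(q^2+1)(q-1)$ & $4$\\ \hline
\end{tabular}
\end{center}

\subsection*{Standard facts}
Let $S$ be as in (L4). For (F1) and (F2), see \cite[Chapter 2]{GLS} and \cite[\S2]{Li}.
\begin{enumerate}[(F1)]
\item $S$ is transitive on $X$, and $X$ spans $V$. The fixed space of a Sylow $p$-subgroup of $S$ is $Fv$ for some $v\in X$, a highest weight vector. In (d) and (e), the stabiliser of $Fv$ is the maximal parabolic subgroup for a node that is moved by the diagram symmetry.
\item (Steinberg.) In (d)--(f), each automorphism of $S$ is a product of inner, diagonal and field automorphisms and, in (d) and (e), possibly the graph automorphism. The last permutes the classes of maximal parabolic subgroups according to the diagram symmetry, and the others fix these classes.
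\item (Zsigmondy \cite{Zs}.) If $j\ge3$ and $p^j\ne64$, some prime divides $p^j-1$ but no $p^i-1$ with $0<i<j$.
\end{enumerate}

\section{Two observations, and cases (i) and (ii)}

From now on $G$ has rank 3 and $H=G^{(2)}$. The group $H$ has rank 3 and the same subdegrees as $G$, and it is primitive if $G$ is.

\begin{lemma}\label{max}
If $G\le K\le\Sym(\Omega)$ and $K$ is not $2$-transitive, then $K\le H$.
\end{lemma}
\begin{proof}
$K$ has at least three 2-orbits, and each is a union of 2-orbits of $G$. So the two groups have the same 2-orbits.
\end{proof}

\begin{lemma}\label{half}
If all orbits of $K\unlhd G_\alpha$ on $\Omega\setminus\{\alpha\}$ have the same length, then $k/\gcd(k,l)$ and $l/\gcd(k,l)$ divide $|G_\alpha:K|$.
\end{lemma}
\begin{proof}
The common length $t$ divides $\gcd(k,l)$. The group $G_\alpha/K$ transitively permutes the $l/t$ orbits of $K$ in the suborbit of length $l$, so $l/t$ divides $|G_\alpha:K|$. The same holds for $k$.
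\end{proof}

In case (i), $H$ preserves the relation of lying in the same block, so $H\le\Sym(\Delta)\wr\Sym(Y)$. In case (ii), $H$ preserves the relation of agreeing in exactly one coordinate. The maximal cliques of this graph are the rows and columns of $\Delta^2$, and two of them are disjoint exactly when they are of the same kind. So $H\le\Sym(\Delta)\uparrow\Sym(2)$. Lemma~\ref{max} gives equality in both cases.

Note that in case (ii) the subdegrees are $2b$ and $b^2$, where $b=|\Delta|-1$.

\section{Almost simple groups}

\begin{lemma}\label{arith}
For the actions in rows \textup{1--5} with $n>3^{12}$:
\begin{enumerate}[\upshape(1)]
\item $n$ is not a prime power;
\item $l\nmid3k$, and $\{k,l\}$ is not of the form $\{2b,b^2\}$;
\item the unordered pair $\{k,l\}$ determines $|L|$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $L$ is of Lie type, let $p$ be its characteristic. In row 5 we have $n\le36x^2$, so $x>100$.

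(1) In row 1 put $y=q^{r-1+e}$. This is a power of $p$ with $y\ge p^2$, $y>8$ and $y^2>q^r$. By (F3) applied to $y^2$, some prime divides $y+1$ but not $[r]$. In row 2, $[m]$ and $[m-1]$ are coprime and both exceed $[2]$. In row 3, $n$ has the divisors $q^2+1$ and $q^4+1$, whose gcd is at most 2. In row 4, it has the coprime divisors $q^4\pm q^2+1$. In row 5, it is divisible by $p$ and is not a power of $p$.

(2) We first check that
\begin{equation}\label{size}
l>4k\ \text{ in rows 2, 3, 4},\qquad l^{3/5}<k<4l\ \text{ in rows 1, 3, 4, 5}.
\end{equation}
In row 1, $l/q<k<4l/q$ and $q\le l^{2/5}$. In row 2, $l/k\ge([m-2]-1)/4$ and $k<[m-2]^2$, so $l\le4k$ would force $k<17^2$ and $n<1500$. In row 3, $q^7<k<q^{-2}l$ and $l<2q^{10}$. In row 4, $q^{11}<k<q^{-2}l$ and $l<3q^{16}$. In row 5, $k/l=(1+\delta/x)/c$ lies strictly between $1/4$ and $4$.

Now $l\nmid3k$, because $l>4k$ in rows 2--4 and $l_p>3k_p$ in rows 1 and 5.

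Put $\rho=\max(k,l)/\min(k,l)^2$. Outside row 2, \eqref{size} gives $l\ge n/5>9^5$ and hence $\rho<1/9$. In row 2, the identity $q[m-3]=[m-2]-1$ gives
\begin{equation}\label{rho}
\rho=\frac{q}{(q+1)^3}\Bigl(1-\frac{q(q+1)}{k}\Bigr).
\end{equation}
This lies between $1/9$ and $1/8$ if $q=1$, and is less than $1/9$ otherwise. The pair $\{2b,b^2\}$ has $\rho=1/4$, so it does not occur.

(3) The condition $\rho>1/9$ recognises the alternating groups, and then $k=2(m-2)$ gives $m$. So let $L$ be of Lie type.

\emph{Row 1 is recognised by having a subdegree that is a prime power.} Indeed, all subdegrees in rows 1--5 are divisible by $p$ without being powers of $p$, except for $l$ in row 1 and $k$ in row 5. The latter is a product of two factors greater than 9 whose gcd divides $a+1\le9$, so it is not a prime power either.

In row 1 we therefore know $l$, $p$, $q=k_p$ and $2r+e$. This determines $(r,e)$, except for the choice between $(r,2)$ and $(r+1,0)$. These two give values of $k$ differing by $2q^r$. Finally $(q,r,e)$ determines $|L|$, since $|\PSp_{2r}(q)|=|\Omega_{2r+1}(q)|$.

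\emph{Among rows 2--5, row 5 is recognised by $\max(k,l)<4\min(k,l)$.} Here $k/l$ is within one per cent of $1/c$. If the ratio of the larger subdegree to the smaller is near 2, then $p=3$ and $k$ is the larger one. Otherwise the ratio is near 1 or 3, $p=2$, and $k$ is the odd one. So we know $k/l$, and hence $c$. Then $\delta/x=ck/l-1$ gives $\delta$ and $x$, and $k$ gives $a$. These data determine $L$.

\emph{Rows 2--4.} Here $k<l$, and $(k_p,l_p)$ is $(q,q^4)$, $(q,q^6)$ or $(q,q^8)$, respectively. Suppose that two of these actions have the same subdegrees. If both are in row 2, they have the same $q$, since \eqref{rho} is strictly decreasing in $q$ while it is positive. They then have the same $m$.

Otherwise one action is in row 3 or 4. There $p$ is the only prime $s$ with $1<k_s<l_s$. In row 3 this holds because $[5]$ divides $k$. In row 4 it holds because $q^4+1$ divides $k$, while $[5]$ is coprime to the multiple $q[6][8]$ of $k$. So the two actions have the same characteristic, and $(k_p,l_p)$ gives the row and $q$.
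\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
Let $G$ be primitive and almost simple with socle $L$. By Lemma~\ref{arith}(2), neither $G$ nor $H$ preserves a product decomposition. In particular, cases (i)--(iv) are mutually exclusive; they are exhaustive by Section~\ref{quoted}.

By Lemma~\ref{arith}(1), $H$ is not affine. So $H$ is almost simple, with socle $M$ say. Since $H/M\le\operatorname{Out}(M)$ is solvable, $L\le M$. Lemma~\ref{arith}(3) now gives $L=M$. Thus $H\le N_{\Sym(\Omega)}(L)$.

If this normaliser were 2-transitive, all orbits of $L_\alpha$ on $\Omega\setminus\{\alpha\}$ would have the same length. Lemma~\ref{half}, applied to the rank 3 group $L$ or $L.3$, would then give $l\mid3k$, contrary to Lemma~\ref{arith}(2). Hence $H=N_{\Sym(\Omega)}(L)$ by Lemma~\ref{max}.
\end{proof}

\section{Affine groups}

Write $n=p^d$.

\begin{lemma}\label{norm}
For $S$ as in \textup{(L4)}, the normaliser of $S$ in $\GL_d(p)$ is $N$.
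\end{lemma}
\begin{proof}
The group $N$ normalises $S$. Conversely, let $g$ normalise $S$. By (F1), $X$ is the set of nonzero vectors fixed by some Sylow $p$-subgroup of $S$, so $g$ preserves $X$.

An additive map $\varphi\colon V\to V$ commuting with $S$ preserves the fixed space $Fv$ of (F1), say $\varphi(v)=\lambda v$. Then $\varphi$ is multiplication by $\lambda$ on the orbit $X$ of $v$, and hence on $V$. So the centraliser ring of $S$ is $F$. As $g$ normalises this ring, $g$ is semilinear.

In (d) and (e), $g$ permutes the stabilisers of the lines $Fv$ with $v\in X$. By (F1) and (F2), in (d)--(f) it therefore induces on $S$ a product of inner, diagonal and field automorphisms. The group $N$ induces all of these and contains the centraliser $F^\times$. So $g\in N$.

In (c), let $Q$ be the quadratic form, $B$ its polar form, and $\sigma$ the field automorphism of $g$. The quadratic form $Q'(u)=Q(gu)^{\sigma^{-1}}$ is $S$-invariant. Its polar form is thus $B(\varphi\,\cdot,\cdot)$ for some $\varphi$ commuting with $S$, and so equals $\lambda B$ for some $\lambda\in F$. Then $Q'-\lambda Q$ is additive and vanishes on $X$, so it is zero. Hence $g\in\GamO^\epsilon_{2m}(q)$.
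\end{proof}

\begin{lemma}\label{one}
Let $G\le A=\AGamL_1(n)$ be primitive of rank $3$. Then $G$ preserves none of the graphs \textup{(b)--(f)}, and $A$ is the only conjugate of $A$ in $\Sym(\Omega)$ that contains $G$.
\end{lemma}
\begin{proof}
The normal subgroup $G_0\cap\GL_1(n)$ of $G_0$ has index at most $d$ and is semiregular on nonzero vectors. By Lemma~\ref{half}, each subdegree is at most $d\gcd(k,l)$. Also $d\le\log_2n<n^{1/4}$. On the other hand, the graphs (b)--(f) satisfy
\[
l/\gcd(k,l)\ \ge\ \max(l_p,\,l/k)\ \ge\ n^{1/4}.
\]
In (c) and (f) this holds because $\theta\le4$. In (b), (d) and (e) it holds because $l/k$ is at least $q^{m-1}/2$, $q^3/2$ and $q^5/2$, respectively, and $n>3^{12}$. This proves the first claim.

As $G$ is solvable and primitive, its socle $V$ is regular, abelian and minimal normal. Let $W$ be the translation group of $A$. The $p$-group $V$ normalises $W$, so it centralises a nonidentity element of $W$. A regular abelian group is its own centraliser, so $V\cap W\ne1$. By minimality $V=W$. Thus $A$ consists of the translations and the $E$-semilinear maps, and their products, for a field $E\subseteq\operatorname{End}(V)$ of order $n$.

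A second conjugate containing $G$ gives a second such field $E'$. We have $2d^2<\sqrt n-1$: use $\sqrt n>729$ if $d\le19$, and $\sqrt n\ge2^{d/2}$ if $d\ge20$. Hence
\[
|E\cap E'|\ \ge\ |G_0\cap E^\times\cap E'^\times|\ \ge\ \frac{|G_0|}{d^2}\ \ge\ \frac{n-1}{2d^2}\ >\ \sqrt n .
\]
A proper subfield of $E$ has at most $\sqrt n$ elements, so $E=E'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iv)}]
Let $G$ be primitive affine, preserving no product decomposition. Then $H$ preserves none either, and $H$ is not almost simple by Lemma~\ref{arith}(1). So $H=V\rtimes H_0$ is affine, and we apply Liebeck's theorem to $H$.

In case (L1), both $G$ and $H$ lie in $\AGamL_1(n)$. By Lemma~\ref{one}, $G$ lies in no other copy of this group and preserves none of the graphs. So (a) holds, with the stated conclusion, and (b)--(f) fail.

Case (L3) cannot occur. Indeed, $H_0$ contains $\Omega^\epsilon_{2m}(q)$, since this group preserves the orbits of $H_0$. As $m\ge3$, it is quasisimple, so it does not normalise its proper noncentral subgroup $\SU_m(q)$ or $\Spin_7(q)$.

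In case (L2), $H_0$ stabilises the tensor decomposition. For if $H_0$ normalises the special linear group of one factor, it normalises the additive span of that group. This span is the full matrix algebra of the factor, and the Skolem--Noether theorem applies. So $H_0$ lies in the group $N$ of row (b) if $m\ge3$. If $m=2$, it lies in $\GamO_4^+(q)$, the quadratic form being the determinant on $2\times2$ matrices.

In case (L4), $H_0\le N$ by Lemma~\ref{norm}.

Thus, outside case (L1), $H\le V\rtimes N$ for one of the rows (b)--(f). The group $V\rtimes N$ preserves the corresponding graph $\Gamma$, so it is not 2-transitive. Lemma~\ref{max} gives
\[
H=V\rtimes N.
\]
In particular $G$ preserves $\Gamma$, and (a) fails by Lemma~\ref{one}.

It remains to show that the row is unique and that the conclusion holds for every listed graph preserved by $G$. Let $\Gamma'$ be such a graph, with group $V'\rtimes N'$. Then $V'\rtimes N'\le\Aut\Gamma'\le H$ by Lemma~\ref{max}. The two graphs have the same $n$, $k$ and $l$, since $l$ is the subdegree divisible by $p$. The value of $\theta$ determines the row and $m$, except that $\theta=4$ occurs both in (f) and in (c) with $m=2$. Then $n$ determines $q$, and $k$ determines $\epsilon$. So either the rows and parameters agree, or the two graphs are $\mathrm{VSz}(q)$ and $\mathrm{VO}_4^-(q)$.

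In the latter case, the only nonabelian composition factors of the two groups are $\Sz(q)$ and $\Omega_4^-(q)\cong\SL_2(q^2)$, respectively. One of these simple groups would therefore embed in the other. This is impossible: $\Sz(q)$ has order prime to 3 and nonabelian Sylow 2-subgroups, while $\SL_2(q^2)$ has order divisible by 3 and abelian Sylow 2-subgroups.

So the rows and parameters agree, and comparing orders gives $H=V'\rtimes N'$. This completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
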